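# Extensive Chaos in the Discrete Gross–Pitaevskii Lattice at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments indicate that the discrete nonlinear Schrödinger ring modelling a Bose–Einstein condensate (BEC) produces entropy at a rate proportional to its number $N$ of sites. We prove this for the topological entropy and determine the order of the rate. For every norm density $a>0$, every energy density $e\ge a^2/2+C_0a$ and all large $N$, the entropy on the joint level set of the two integrals lies between $cN\min(a,\sqrt a)$ and $6N\min(a,\sqrt a)$. The constants $c$ and $C_0$ are absolute, and the coupling is not assumed weak. It follows that every energy surface of positive energy density carries an ergodic measure with extensive Kolmogorov–Sinai entropy. At high energy density the entropy per site, and a positive fraction of the Lyapunov exponents of such a measure, are of exact order $e^{1/4}$.

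## 1. Introduction

A long nonlinear lattice is expected to generate chaos in all of its parts at once, so that its Kolmogorov–Sinai (KS) entropy grows in proportion to its length. Computations have supported this picture since [Livi *et al.*, 1986]. In [Antonopoulos *et al.*, 2006], orbits were started near unstable simple periodic orbits (SPOs) of the Fermi–Pasta–Ulam (FPU) chain and of a discretized Gross–Pitaevskii equation. Those authors observed an entropy linear in $N$, and a crossover between two power laws in the growth of the Lyapunov exponents with the energy. For the second model, [Iubini & Politi, 2021] computed the entropy per site over a wide range of energies.

Proofs are much scarcer. Space–time chaos has been established for weakly coupled maps [Bunimovich & Sinai, 1988] and for a dissipative Ginzburg–Landau equation [Turaev & Zelik, 2010]. In the Hamiltonian setting there are homoclinic tubes for perturbations of the integrable discrete Schrödinger equation [Li, 2003], and orbits transferring energy along lattices of weakly coupled pendula [Kaloshin *et al.*, 2014; Giuliani & Guardia, 2022]. These Hamiltonian results give no entropy per site, and we know of no published proof of extensivity for the BEC lattice.

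That lattice is the ring $\psi_{N+1}=\psi_1$, $N\ge3$, with

$$H=\frac12\sum_{j=1}^N\left(|\psi_{j+1}-\psi_j|^2+|\psi_j|^4\right),\qquad F=\sum_{j=1}^N|\psi_j|^2,\qquad i\dot\psi_j=\frac{\partial H}{\partial\bar\psi_j}.\tag{1}$$

Setting $\psi_j=(q_j+ip_j)/\sqrt2$ gives the BEC Hamiltonian of [Antonopoulos *et al.*, 2006] with $\gamma=\epsilon=1$. Other positive parameter values reduce to these by scaling. Both $H$ and $F$ are conserved, and we write

$$\Sigma_N(a,e)=\{F=aN,\ H=eN\}.$$

This set is empty unless $e\ge a^2/2$. Large $a$ means weak coupling, and small $a$ means that the coupling dominates the nonlinearity.

**Theorem.** *There are absolute constants $c,C_0>0$ with the following properties.*

*(i) The Lyapunov exponents $L_1\ge L_2\ge\cdots$ of any ergodic invariant measure on $\{F=aN\}$ satisfy*

$$L_1+\dots+L_k\le\min\left\{aN,\ 4\sqrt{kN(1+a)}\right\},\qquad 1\le k\le N.\tag{2}$$

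*(ii) If $a>0$, $e\ge a^2/2+C_0a$ and $N\ge N_0(a,e)$, the topological entropy of the flow satisfies*

$$cN\min(a,\sqrt a)\ \le\ h_{\rm top}\big(\Sigma_N(a,e)\big)\ \le\ 6N\min(a,\sqrt a).\tag{3}$$

The lower bound concerns the topological entropy, and hence the KS entropy of suitable invariant measures. We do not prove it for the microcanonical measure, and we do not treat the FPU chain.

The main difficulty is low density. One can gather the norm on a dense arc, but an empty remainder of the ring has a number of elliptic modes proportional to $N$, and chaos could excite them over an infinite time. We therefore fill the remainder with a faint standing wave whose transverse directions are all hyperbolic.

In Sec. 2 we study the three ingredients of the construction: the out–of–phase mode (OPM) of three sites, walls of tall breathers, and the standing wave. In Sec. 3 we minimize an action with a penalty on homotopy classes, which produces chaos in arbitrarily many blocks at once. The variational approach goes back to [Mather, 1993; Bessi, 1996; Bolotin & Rabinowitz, 1998]. The penalty controls drift in the neutral directions, a task that [Turaev & Zelik, 2010] accomplish by selecting itineraries. In Sec. 4 we pass to the thermodynamic limit and prove the Theorem.

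Throughout we use

$$\mathcal H=H-F=\sum_j\left(\tfrac12|\psi_j|^4-\operatorname{Re}\bar\psi_j\psi_{j+1}\right).$$

Its flow differs from that of $H$ by a uniform phase rotation, so it has the same entropy and exponents. Constants are absolute in Secs. 2.1 and 3. Elsewhere they may depend on $a$, $e$ and the wall thickness $\ell$ unless stated otherwise, but never on $N$.

## 2. Simple Periodic Orbits and Local Stability Analysis

### 2.1 The OPM of three sites

Three adjacent sites with large and nearly equal amplitudes behave as rotors, as Sec. 4.2 will make precise. Let $\theta=(\theta_1,\theta_2,\theta_3)$ be their angles and $\varphi$ the mean angle, and put

$$u=\theta_2-\theta_1-\pi,\quad v=\theta_3-\theta_2-\pi,\quad s=\tfrac12(u+v),\quad d=\tfrac12(u-v).$$

With $\mathbf 1=(1,1,1)$, their Lagrangian at base frequency $\nu$ is

$$\tfrac12|\dot\theta-\nu\mathbf 1|^2+U=\tfrac32(\dot\varphi-\nu)^2+K+U,\tag{4}$$

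where $K=\dot s^2+\dot d^2/3$ and $U=2-\cos u-\cos v=2-2\cos s\cos d$.

We call the zeros of $U$ *saddles*; they represent the OPM. We call the points $u\equiv v\equiv\pi$ *peaks*; they represent the in–phase mode. All these points lie on the lines $\Gamma_j=\{s=j\pi\}$.

#### 2.1.1 Minimal crossings

The Jacobi length of a path is $\int2\sqrt{KU}\,dt\le\int(K+U)\,dt$. Away from the saddles, geodesics are solutions with $K=U$ of

$$\ddot s=\sin s\cos d,\qquad \ddot d=3\cos s\sin d.$$

A *crossing* is a path from $\Gamma_0$ to $\Gamma_1$. Let $D$ be the least length of a crossing. It is attained, because the Jacobi metric is a proper periodic length metric.

**Lemma 1.** *A minimal crossing has a saddle as one of its ends, and neither end is a peak.*

*Proof.* A minimal crossing meets the two lines only at its ends and is a geodesic in between. At an end which is not a saddle it is perpendicular to the line, so $\dot d=0$ there.

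If one end is a peak, then $d$ is constant and the length is $\int_0^\pi4\cos(s/2)\,ds=8$. The crossing $v=0$ has the smaller length $8\sqrt{2/3}$. So no end is a peak.

Suppose that neither end is a saddle, and choose a point of the crossing with $s=\pi/2$. The symmetries $d\mapsto-d$, $d\mapsto d+2\pi$ and $(s,d)\mapsto(\pi-s,\pi-d)$ let us assume $0\le d\le\pi/2$ there. Before this point, replace $s$ and $d$ by their distances to $\pi\mathbb Z$. Neither $K$ nor $U$ increases, so we obtain another minimal crossing. It starts at $(0,d_0)$ with $d_0>0$, $\dot d=0$ and $\dot s=2\sin(d_0/2)$, and it stays in $[0,\pi/2]^2$ until $s=\pi/2$.

In this square $z=d-s$ satisfies

$$\ddot z=\sin z+2\cos s\sin d\ge\sin z .$$

Hence $\mu=\dot z+2\sin(z/2)$ satisfies $\dot\mu\ge\mu\cos(z/2)$ and $\mu(0)=0$. Thus $\mu\ge0$, which gives $z\ge d_0\exp(-t)>0$. So $d>\pi/2$ when $s$ reaches $\pi/2$, a contradiction. ∎

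#### 2.1.2 The excess action

Let $\mathcal O$ and $\mathcal O'$ be the unions of the open squares in the $(u,v)$ plane centred at the peaks, with half–sides $r_0$ and $2r_0$. The torus with $\mathcal O$ removed has a free fundamental group, based at the saddle. Its generators $\alpha$ and $\beta$ increase $u$ and $v$ by $2\pi$, respectively.

**Lemma 2.** *There are $r_0,B>0$ and a Lipschitz function $w(u,v)$, increasing by $D$ when $u$ or $v$ increases by $2\pi$, such that the excess*

$$X(I)=\int_I(K+U)\,dt-\big[w\big]_{\partial I}$$

*of any path on any time interval $I$ is nonnegative and has the following properties.*

*(a) If the path meets both $\overline{\mathcal O}$ and the complement of $\mathcal O'$, then $X(I)\ge B$.*

*(b) $\int_I(K+U)\,dt\le2X(I)+C(1+|I|)$.*

*(c) For each $\sigma>0$, $X(I)\to\infty$ as $|I|\to\infty$, uniformly over paths staying at distance at least $\sigma$ from the saddles.*

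*(d) For each $\varepsilon>0$ there are $\tau\ge1$ and loops of duration $\tau$ in the classes $\alpha\beta$ and $\beta\alpha$ which avoid $\mathcal O$ and have $X\le\varepsilon$.*

*Proof.* By Lemma 1, the distance from a peak to an adjacent line exceeds $D$. A crossing of the strip that meets $\mathcal O'$ contains an arc outside $\mathcal O'$ joining a square to the opposite line, or to a square on that line. So for small $r_0$ every crossing has length at least $D$, even if length inside $\mathcal O'$ is not counted.

Let $\operatorname{dist}'$ be the distance with that convention, and set

$$w=\inf_j\,[\,jD+\operatorname{dist}'(\cdot,\Gamma_j)\,].$$

Then $w=jD$ on $\Gamma_j$, $w$ transforms as required, and $|w-Ds/\pi|\le C$. Moreover $X(I)$ is at least the integral of $K+U$ over the times spent in $\mathcal O'$. This gives $X\ge0$ and (a). Part (b) follows from $(D/\pi)|\dot s|\le K/2+C$.

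By compactness and Lemma 1, crossings at distance at least $\sigma$ from the saddles have length at least $D+\Delta$, with $\Delta=\Delta(\sigma)>0$. A path contains at least $|[s]_{\partial I}|/\pi-2$ crossings of successive strips. Hence

$$X(I)\ge\frac{\Delta}{D+\Delta}\int_I(K+U)\,dt-C .$$

Since $U$ is bounded below along such a path, (c) follows.

For (d), Lemma 1 and the symmetries give a minimal crossing from $(s,d)=(0,0)$ to $(\pi,d_1)$ with $0<d_1\le\pi$. Continue it by reflection in $\Gamma_1$. The result has length $2D$ and class $\alpha\beta$, and its image under $d\mapsto-d$ has class $\beta\alpha$. Both avoid $\mathcal O$ if $r_0$ is small. Replace the parts very near the saddles by straight segments run in unit time, run the rest with $K=U$, and wait at the saddle as needed. The action is then at most $2D+\varepsilon$. ∎

### 2.2 Walls of tall breathers

Tall breathers are known to cut a chain into almost independent parts; see [Iubini & Politi, 2021], and [De Roeck & Huveneers, 2015] for related normal forms. We need decoupling to arbitrarily high order.

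Fix $\ell\ge2$ and rationally independent $\omega_1,\dots,\omega_\ell\in[1,2]$. A *wall* consists of $\ell$ consecutive sites with $\psi_j=\sqrt{W\omega_j+y_j}\,\exp(-i\theta_j)$, where $W$ is large.

**Lemma 3.** *There is a canonical transformation, preserving $F$ and acting only on sites within distance $\ell$ of the wall, whose effect on $\mathcal H$ is to replace the $\ell+1$ bonds touching the wall by*

$$Z^0(y)+Z^-(y,\psi)+Z^+(y,\psi)+O(W^{1-\ell}).$$

*Each $Z^\pm$ involves only $y$ and the $\ell$ nearest sites on one side, and is invariant under their common phase rotation. The remainder involves only sites within distance $\ell+1$. All terms are analytic. On fixed bounded complex domains in $y,\psi,\bar\psi$,*

$$Z^0=O(1),\qquad \nabla Z^0=O(1/W),\qquad Z^\pm=O(|\psi|^2/W).$$

*Proof.* Put $\psi=\sqrt W\zeta$. Then $\mathcal H=W^2(\mathcal H_0+W^{-1}\mathcal H_1)$, where $\mathcal H_0=\frac12\sum|\zeta_j|^4$ and $\mathcal H_1$ is the sum of the bonds. We work where the wall actions $\iota_j=|\zeta_j|^2$ are near $\omega_j$ and the nearby outside variables $\zeta_j$ are small.

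Consider terms

$$f\,\exp(ik\cdot\theta)\prod_j\zeta_j^{\mu_j}\bar\zeta_j^{\mu_j'},$$

where the product runs over outside sites, $f$ is analytic in the actions, and the term is invariant under the global phase. Say that a term has *span* $n$ if it involves at most $n+1$ consecutive sites. The bracket of terms of spans $n$ and $n'$ is a finite sum of terms of span $n+n'$. The bracket with $\mathcal H_0$ multiplies a term by

$$\pm i\Big(k\cdot\iota-\sum_j(\mu_j-\mu_j')|\zeta_j|^2\Big).$$

For $k\ne0$ this does not vanish on a small fixed domain.

For $n=1,\dots,\ell$ we can therefore remove the terms with $k\neq0$ from the coefficient of $W^{-n}$, by the time–one map of $W^{-n}\chi_n$. By induction, that coefficient and $\chi_n$ have span $n$, and $\chi_n$ commutes with $F$. Every term of $\chi_n$, and every newly created term, lies in an interval meeting the wall. So only a number of sites depending on $\ell$ is affected.

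The first step removes exactly the bonds touching the wall. After the last step the new terms are

$$\sum_{n=2}^\ell W^{2-n}f_n\big(\omega+y/W,\ \psi/\sqrt W\big)+O(W^{1-\ell}),$$

with $f_n$ independent of $\theta$. No term of span $\ell$ reaches both sides of the wall. Thus $f_n$ is a function of $\iota$ plus two one–sided parts vanishing at $\zeta=0$. These parts are phase invariant, so they vanish to second order. The bounds follow. ∎

### 2.3 A hyperbolic standing wave

Consider an arc of $M$ sites between two walls, with $M$ odd, $M\asymp N$ and $W\asymp\sqrt N$. We call it the *dilute arc*. Let $y\in\mathbb R^{2\ell}$ collect the actions of both walls. Let $\mathcal K$ be the sum of the Hamiltonian of the arc with fixed ends, the on–site energies of the walls, both terms $Z^0$, and the sum $Z$ of the two terms $Z^\pm$ facing the arc.

Put $M'=(M+1)/2$, $g=N^{-5/4}$ and $J_0=gM'$. With fixed ends, the arc has the SPO $\sqrt g\,\exp(-igt)\hat\psi$, where $\hat\psi_j=\sin(\pi j/2)$. Oscillatory instabilities of such waves were found in [Morgante *et al.*, 2000]. We show that every transverse direction is hyperbolic, and that the walls do not destroy this.

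**Lemma 4.** *There is an absolute exponent $\kappa\ge2$ such that, for large $N$, the walls and the arc have canonical coordinates $(\vartheta,Y;Q,P)$ with the following properties. Here $\vartheta\in\mathbb T^{2\ell+1}$, $Y=(y,J-J_0)$, and $J$ is the norm on the arc. For $|(Y,Q,P)|\le N^{-\kappa}$,*

$$\mathcal K=\mathcal K_0+\varpi\cdot Y+\tfrac12Y\cdot\mathsf GY+\tfrac12|P|^2+P\cdot\mathsf SQ+R_3(Y,Q,P).\tag{5}$$

*The constant is $\mathcal K_0=|\omega|^2W^2+O(1)$, and*

$$\mathsf G\ge\operatorname{diag}(\tfrac12,\dots,\tfrac12,N^{-1}),\qquad \int_0^\infty\|\exp(t\mathsf S)\|\,dt\le N^\kappa .$$

*The function $R_3$ vanishes to third order at $0$. Its third derivatives, and the first two derivatives of the old variables with respect to the new, are at most $N^\kappa$.*

*Proof.* **Reduction.** Write

$$\psi=\exp(-i\vartheta_0)(b\hat\psi+z),\qquad z\perp\hat\psi,\qquad b=\sqrt{(J-|z|^2)/M'} .$$

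The variables $(\vartheta_0,J;z)$ are canonical, and $\mathcal K$ is independent of all the angles. Expand $z_j=\sum_kz_k\sin kj$, with $k=\pi n/(M+1)$ and $1\le n\le M$, and use the norm $\|z\|=\sum_k|z_k|$. It dominates $\max_j|z_j|$, and $\|zz'z''\|\le\|z\|\|z'\|\|z''\|$ by the product formula for sines.

Let $\Pi$ be the projection onto $\hat\psi^\perp$. The equation for $z$ is

$$i\dot z=\Pi\,\partial_{\bar\psi}\mathcal K-b^{-1}\operatorname{Re}(\partial_{\bar\psi}\mathcal K)_{\pi/2}\;z .$$

Replace $Z$ by $\sigma Z$, with $0\le\sigma\le1$, and write this equation as

$$\dot z=\mathsf D_0z+\mathcal V_1(z)+\sigma\mathcal V_2(z).$$

Here $\mathsf D_0$ is the linearization at $z=0$, $J=J_0$, $\sigma=0$, and $\mathcal V_2$ comes from $Z$. We complexify, treating $z$ and $\bar z$ as independent.

**Linear stability.** Multiplication by $\hat\psi^2$ sends $\sin kj$ to $\frac12(\sin kj+\sin k'j)$, where $k'=\pi-k$. So $\mathsf D_0$ splits into $4\times4$ blocks given by

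$$i\dot z_k=-\cos k\;z_k+gz_{k'}+\tfrac g2(\bar z_k+\bar z_{k'}).$$

Order the variables as $(z_k,\bar z_{k'};z_{k'},\bar z_k)$. The diagonal $2\times2$ parts of $i\mathsf D_0$ are then

$$\mp\cos k+\frac g2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

They are normal, with eigenvalues at distance $g/2$ from the real axis. The off–diagonal parts are $O(g)$, while $|\cos k|\ge1/M'\gg g$. A similarity $1+O(gM)$ reduces them to $O(g^2M)=o(g)$. So for real $\lambda$ the resolvent $\mathsf R_\lambda=(\mathsf D_0-i\lambda)^{-1}$ has norm at most $C/(g+||\cos k|-|\lambda||)$ on this block. In particular $\|\mathsf R_\lambda\|\le C/g$.

Forces near the ends obey a better bound. If $|f_j|\le1$ and $f$ is supported within $\ell$ sites of the ends, then $|f_k|\le CM^{-1}\sin k$. Consecutive values of $\cos k$ are at least $cM^{-1}\sin k$ apart. Comparing the sum with an integral, apart from the terms nearest to $\pm\lambda$, gives

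$$\|\mathsf R_\lambda\Pi f\|\le C\sum_k\frac{M^{-1}\sin k}{g+||\cos k|-|\lambda||}\le C\Big(\log N+\frac1{gM}\Big)\le CN^{1/4}.\tag{6}$$

**Continuation.** Work on the complex domain $|y|\le1$, $|J-J_0|\le J_0/4$, $\|z\|\le\sqrt g/4$. There $\|\mathcal V_1\|\le Cg^{3/2}$. Also $\mathcal V_1(0)=0$ for all $J$, and $\partial_z\mathcal V_1(0)=0$ at $J=J_0$.

The field $\mathcal V_2$ is the projection of an end force of size $O(\sqrt g/W)$, plus $O(1/(WM))$ times $z$. By (6), $\|\mathsf R_\lambda\mathcal V_2\|\le CN^{-1/4}\sqrt g$. Cauchy's estimates now give a small $c_1>0$ such that, for large $N$,

$$\|\mathsf R_\lambda\,\partial_z(\mathcal V_1+\sigma\mathcal V_2)\|\le Cc_1+CN^{-1/4}\le\tfrac12$$

whenever $|J-J_0|\le c_1J_0$ and $\|z\|\le c_1\sqrt g$.

The map $z\mapsto-\mathsf R_0(\mathcal V_1+\sigma\mathcal V_2)(z)$ is therefore a contraction of this ball. Its fixed point $z_*(y,J,\sigma)$ is analytic, is real for real parameters, and vanishes for $\sigma=0$. The linearization $\mathsf D$ at $z_*$ satisfies $\|\mathsf D\|\le C$ and $\|(\mathsf D-i\lambda)^{-1}\|\le C/g$ for real $\lambda$.

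The $\sigma$–derivative of the critical value $\mathcal K(y,J,z_*)$ equals $Z=O(g/W)$. At $\sigma=1$ this value is thus

$$\tfrac12\sum_j(W\omega_j+y_j)^2+\sum Z^0(y)+\frac{J^2}{2M'}+O(g/W).$$

Let $\mathsf G$ be its Hessian at $Y=0$. By Cauchy's estimates, $\mathsf G$ differs from $\operatorname{diag}(1,\dots,1,1/M')$ by $O(1/W)$ in the $yy$ entries, $O(1/(WM))$ in the $yJ$ entries, and $O(N^{-1/4}/M)$ in the $JJ$ entry. This gives the stated lower bound.

**Normal coordinates.** Set $z=z_*(0,J_0,1)+(\partial_Yz_*)Y+\xi$. This substitution becomes canonical after a shift of the angles, since it is generated by a function bilinear in $Y$ and $z$. It fixes $Y$. The quadratic part of $\mathcal K$ becomes $\frac12Y\cdot\mathsf GY$ plus the form in $\xi$ that generates $\mathsf D$.

The resolvent bound extends to a strip of width $cg$ about the imaginary axis. Contour integration shows that the stable and unstable projections of $\mathsf D$ have norm $O(1/g)$, and that $\|\exp(t\mathsf D)\|\le Cg^{-1}\exp(-cgt)$ on the stable space. The two spaces are complementary and Lagrangian. Take an orthonormal basis of the stable one and the symplectically dual basis of the unstable one. The form becomes $P\cdot\mathsf SQ$, with $\exp(t\mathsf S)$ decaying. Finally substitute

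$$Q\mapsto Q+\mathsf CP,\qquad \mathsf C=-\int_0^\infty\exp(t\mathsf S)\exp(t\mathsf S^T)\,dt .$$

Since $\mathsf{SC}+\mathsf{CS}^T=1$, this adds $\frac12|P|^2$.

All the matrices used, all norm comparisons and the inverse radii of analyticity are bounded by fixed powers of $N$. The remaining claims follow from Cauchy's estimates. The thickness $\ell$ enters only through constant factors, which one more power of $N$ absorbs. ∎

## 3. From Unstable SPOs to Globally Chaotic Dynamics

We now couple $m$ three–site blocks to each other and to a system of the form (5). Block $k$ has angles $\theta_k\in\mathbb T^3$ and momenta $\eta_k\in\mathbb R^3$. Consider

$$\mathcal M=\sum_{k=1}^m\Big[\nu_k\mathbf 1\cdot\eta_k+\tfrac12|\eta_k|^2-U(u_k,v_k)\Big]+\varpi\cdot Y+\tfrac12Y\cdot\mathsf GY+\tfrac12|P|^2+P\cdot\mathsf SQ+V.\tag{7}$$

The matrix $\mathsf G$ is positive definite. The perturbation $V$ is a smooth function of all the variables, bounded together with its first two derivatives.

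**Proposition 5.** *There are absolute constants $\delta\in(0,1)$, $R_0$ and $C_1$ with the following property. Suppose that, for some $\Lambda\ge1$ and $\delta_1,\delta_2>0$:*

*(A) $|V|\le\delta m$, and for each $k$, $V$ differs from a function independent of $(\theta_k,\eta_k)$ by a function of $C^1$ norm at most $\delta$;*

*(B) the Hessian of $\mathcal M$ in the momenta is at least $1/\Lambda$, and $\int_0^\infty\|\exp(t\mathsf S)\|\,dt\le\Lambda$;*

*(C) $|\partial_\vartheta V|\le\delta_1$ and $|\partial_QV|+|\partial_PV|\le\delta_2$.*

*Let $2\delta m\le\mathcal E\le3\delta m$. For all large $n$, the level $\mathcal M=\mathcal E$ contains at least $2^{nm/2}$ orbit segments of duration at most $C_1n$ such that:*

1. *initially $Y=0$ and $\mathbf 1\cdot\eta_k=0$ for all $k$;*
2. *at all times $|\eta_k|\le R_0$, $|Y_j|\le C\sqrt{\Lambda\delta_1}$ and $|Q|,|P|\le2\Lambda^2\delta_2$;*
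3. *each $(u_k,v_k)$ is a loop at the saddle avoiding $\mathcal O$, and different segments have different $m$–tuples of homotopy classes.*

*Proof.* **The functional.** Let $\mathcal L$ be the Legendre transform of $\mathcal M$. For $V=0$ it equals

$$\mathcal L^0=\sum_k\mathcal L_k+\tfrac12(\dot\vartheta-\varpi)\cdot\mathsf G^{-1}(\dot\vartheta-\varpi)+\tfrac12|\dot Q-\mathsf SQ|^2,$$

with $\mathcal L_k$ given by (4). Let $x$ denote the positions, $p^0$ the momentum of $\mathcal L^0$, and $\mathsf H=\operatorname{diag}(1,\mathsf G,1)$. Then

$$\mathcal L-\mathcal L^0=\sup_\zeta\Big[-\tfrac12\zeta\cdot\mathsf H\zeta-V(x,p^0+\zeta)\Big].$$

By (A), $|\mathcal L-\mathcal L^0|\le\delta m$, and changing $(\theta_k,\dot\theta_k)$ changes this difference by at most $2\delta$.

Define $X_k(I)=\int_I\mathcal L_k\,dt-[w(u_k,v_k)]_{\partial I}$. This is the excess of Lemma 2 plus $\frac32\int_I(\dot\varphi_k-\nu_k)^2dt$.

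For $\gamma$ in the free group on $\alpha,\beta$, let $|\gamma|$ be its word length. Let $\|\gamma\|\le|\gamma|$ be the least number of conjugates of $\alpha^{\pm1},\beta^{\pm1}$ with product $\gamma$. This norm is subadditive and invariant under conjugation. A loop avoiding $\mathcal O$ has word length at most $C(1+\text{its Euclidean length})$.

Choose target words $\mathsf t_1,\dots,\mathsf t_m$, each a product of $n$ factors $\alpha\beta$ or $\beta\alpha$. There are $2^{nm}$ choices. Call an $H^1$ path on $[0,T]$ *admissible* if $Q(0)=0$ and each $(u_k,v_k)$ is a loop at the saddle avoiding $\mathcal O$. Let $\gamma_k$ be the class of this loop. The duration $T$ and all other end values are free. We minimize

$$\mathcal A=\int_0^T(\mathcal L+\mathcal E)\,dt+\sum_k\Big(\rho\,\|\gamma_k\mathsf t_k^{-1}\|-\big[w(u_k,v_k)\big]_0^T\Big).$$

The sum depends only on the homotopy classes. We fix the small absolute constant $\rho$ below. We then take $\tau$ from Lemma 2(d) with $\varepsilon=\rho/200$, and put $\delta=\rho/(800\tau)$.

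**Existence of a minimizer.** Follow the targets with the loops of Lemma 2(d), taking $\dot\varphi_k=\nu_k$, $\dot\vartheta=\varpi$ and $Q=0$. This path has

$$\mathcal A\le nm\varepsilon+4\delta mn\tau=\rho nm/100 .$$

Every path that does at least as well satisfies

$$\sum_kX_k([0,T])+\delta mT+\rho\sum_k\|\gamma_k\mathsf t_k^{-1}\|\le\rho nm/100.\tag{8}$$

Hence $T\le C_1n$, where $C_1=\rho/(100\delta)$.

For some $k$ we have both $X_k\le\rho n/100$ and $\|\gamma_k\mathsf t_k^{-1}\|\le n/100$. The exponent sum of $\mathsf t_k$ is $2n$, so $|\gamma_k|\ge n$. Lemma 2(b) gives $|\gamma_k|\le C(1+X_k+T)$. For small $\rho$ and large $n$ it follows that $T\ge cn$.

Minimizing sequences thus have $T$ in a compact subset of $(0,\infty)$ and are bounded in $H^1$. Admissibility and the homotopy classes pass to uniform limits, and $\mathcal L$ is convex in the velocities. So a minimizer exists.

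**The minimizer avoids $\overline{\mathcal O}$.** Fix $k$ and an interval $I$ with $|I|\ge2$. Suppose that at both ends of $I$ the point $(u_k,v_k)$ is within distance $\sigma$ of the saddle. This always holds with $\sigma=5$.

Change only block $k$, and only on $I$. Move straight to the saddle inside $[-\pi,\pi]^2$ in unit time, rest there, and move straight to the final position in unit time. These segments avoid $\mathcal O$. Give $\varphi_k$ a constant speed within $\pi/|I|$ of $\nu_k$, chosen so that $\theta_k$ ends at the correct point of $\mathbb T^3$. The new excess is at most $C(\sigma+1/|I|)$.

The class $\gamma_k$ changes from $\gamma'h\gamma''$ to $\gamma'\gamma''$, where $|h|\le C(1+X_k(I)+|I|)$ by Lemma 2(b). The penalty therefore increases by at most $\rho|h|$, and the integral of $\mathcal L-\mathcal L^0$ increases by at most $2\delta|I|$. For $\rho$ below an absolute constant, minimality gives

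$$X_k(I)\le C_2\big(\sigma+|I|^{-1}+\rho|I|\big).\tag{9}$$

In particular $X_k(I)\le7C_2$ whenever $2\le|I|\le1/\rho$.

Now fix $\sigma$ so that $6C_2\sigma<B$ and the $\sigma$–neighbourhood of the saddle misses $\mathcal O'$. By Lemma 2(c), choose $T_0\ge\max(2,1/\sigma)$ such that avoiding this neighbourhood for a time $T_0$ forces $X>7C_2$. Finally fix $\rho\le\sigma/T_0$.

Every interval of length $T_0$ then contains a visit to the neighbourhood, and the times $0$ and $T$ are visits. For large $n$, every time therefore lies in an interval between two visits whose length is in $[T_0,4T_0]$. On that interval (9) gives $X_k\le6C_2\sigma<B$. By Lemma 2(a), the path does not meet $\overline{\mathcal O}$.

The constraint is thus inactive, and the sum in $\mathcal A$ is constant near the minimizer. So the minimizer is an orbit of $\mathcal M$. Variation of $T$ gives $\mathcal M=\mathcal E$. Variation of the free end values gives property 1 and $P(T)=0$.

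**Bounds on the orbit.** By (9) and Lemma 2(b), every interval of length $2$ contains a time at which $|\dot\theta_k-\nu_k\mathbf 1|\le C$. We have $\dot\theta_k-\nu_k\mathbf 1=\eta_k+\partial_{\eta_k}V$ and $|\dot\eta_k|\le C$. Hence $|\eta_k|\le R_0$ with $R_0$ absolute.

Next, $|\dot Y_j|\le\delta_1$. Put $T_1=\sqrt{\Lambda/\delta_1}$. If $T\le T_1$, the bound on $Y_j$ follows from $Y(0)=0$. Otherwise take any interval $I$ of length $T_1$, and add to $\vartheta_j$ a function which grows linearly from $0$ to $\pm2\pi$ on $I$ and is constant elsewhere. Since $|\partial_\vartheta\mathcal L|\le\delta_1$ and $\partial^2_{\dot\vartheta_j}\mathcal L\le\Lambda$, minimality gives

$$0\le\pm\frac{2\pi}{T_1}\int_IY_j\,dt+\frac{2\pi^2\Lambda}{T_1}+2\pi\delta_1T_1 .$$

Both the mean and the oscillation of $Y_j$ on $I$ are therefore $O(\sqrt{\Lambda\delta_1})$.

Finally,

$$\dot P=-\mathsf S^TP-\partial_QV,\qquad \dot Q=\mathsf SQ+P+\partial_PV .$$

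Integrating the first equation backwards from $P(T)=0$ gives $|P|\le\Lambda\delta_2$. Integrating the second forwards from $Q(0)=0$ gives $|Q|\le2\Lambda^2\delta_2$.

**Counting.** If two choices of targets lead to the same tuple $(\gamma_k)$, then (8) gives

$$\sum_k\|\mathsf t_k\mathsf t_k'^{-1}\|\le nm/50 .$$

We use the description of this norm by cancellations [Brandenbursky *et al.*, 2016] and include the argument. For a word, consider the least number of letters left over by a non–crossing pairing of mutually inverse letters. Inserting two adjacent inverse letters does not increase this number. Neither does erasing them: if both are paired elsewhere, pair their partners together, and if only one is, leave its partner over. So the number depends only on the group element. It is at most $j$ for a product of $j$ conjugates of generators.

In $\mathsf t_k\mathsf t_k'^{-1}$ such a pairing is a common subsequence of $\mathsf t_k$ and $\mathsf t_k'$. Hence the two concatenated targets, each of length $2nm$, agree after $j=\lfloor nm/100\rfloor$ letters are deleted from each. One tuple therefore arises from at most $\binom{2nm}{j}^22^j\le2^{nm/2}$ choices. At least $2^{nm/2}$ different tuples occur. ∎

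## 4. Lyapunov Spectra and the Thermodynamic Limit

We use two standard facts about a smooth flow on a compact invariant set. The KS entropy of an ergodic measure is at most the sum of its positive Lyapunov exponents [Ruelle, 1978]. The topological entropy is the supremum of the KS entropies of the ergodic measures [Walters, 1982].

### 4.1 The upper bounds

The variational equations are

$$i\dot\xi_j=2|\psi_j|^2\xi_j+\psi_j^2\bar\xi_j-\tfrac12(\xi_{j+1}+\xi_{j-1}).$$

In the Euclidean metric the symmetric part of this system has eigenvalues $\pm|\psi_j|^2$. No volume element can therefore grow at a rate above $F=aN$. This is the first bound in (2).

For the second bound we use a metric adapted to the shear at each site. Put

$$b_j^2=1+|\psi_j|^2,\qquad R_j=\operatorname{Re}\bar\psi_j\xi_j,\qquad S_j^2=|\xi_j|^2+R_j^2,\qquad \|\xi\|_*^2=\sum_jS_j^2/b_j .$$

The on–site part of the flow conserves $b_j$ and $R_j$. It changes $S_j^2$ at a rate at most $4|R_j||\psi_j||\xi_j|\le2b_jS_j^2$.

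The coupling contributes $f_j=\frac i2(\psi_{j+1}+\psi_{j-1})$ to $\dot\psi_j$, and $n_j=\frac i2(\xi_{j+1}+\xi_{j-1})$ to $\dot\xi_j$. It changes $S_j^2$ at a rate at most $|f_j|S_j^2+2b_jS_j|n_j|$, and $\log b_j$ at a rate at most $|f_j|/2$. Since $\sum2S_j|n_j|\le2\sum S_j^2$, we obtain

$$\frac d{dt}\|\xi\|_*^2\le\sum_jm_j\frac{S_j^2}{b_j},\qquad m_j=4b_j+\tfrac34(b_{j-1}+b_{j+1}).$$

By the min–max principle, a $k$–volume grows at a rate at most half the sum of the $k$ largest $m_j$, each listed twice. This is at most

$$\frac12\Big(2k\sum_jm_j^2\Big)^{1/2}\le4\sqrt{kN(1+a)},$$

which proves (2). Taking $k=N$ gives the upper bound in (3).

### 4.2 The lower bound

Divide the ring into a dense arc of $3m$ sites, a wall, a dilute arc of $M$ sites, and a second wall. Choose $m$ so that $M$ is odd and

$$\frac{3m}N\to\frac a{a+A_0},$$

where $A_0$ is an absolute constant fixed below. Then $M\asymp N$. Apply Lemma 3 to both walls, and then Lemma 4.

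**The dense arc.** Split it into $m$ consecutive triples. On triple $k$ put

$$\psi_j=\sqrt{A_k+\sqrt A\,\eta_j}\,\exp(-i\theta_j),\qquad A_k=A+(-1)^k\Omega\sqrt A .$$

Divide $\mathcal H$ by $A$ and all momenta by $\sqrt A$. The new time is $\sqrt A\,t$, and (5) keeps its form.

Up to a constant, the Hamiltonian of the dense arc is now the first sum in (7), with $\nu_k=A_k/\sqrt A$, plus two further contributions. One consists of the bonds $-\cos(\theta_{k+1,1}-\theta_{k,3})$ between triples. The other consists of nearest–neighbour terms of size $O(\Omega/\sqrt A)$.

The bonds between triples are cancelled by the canonical shift

$$\eta\mapsto\eta+\partial_\theta\chi,\qquad \chi=\sum_{k<m}\frac{\sin(\theta_{k+1,1}-\theta_{k,3})}{\nu_{k+1}-\nu_k}.$$

This shift preserves the sum of all the $\eta_j$. What remains is a sum of terms, each involving at most three consecutive triples, with boundedly many terms per triple. For $|\eta_k|\le R_0+1$ each term has $C^2$ norm $O(\Omega^{-1}+\Omega/\sqrt A)$, with an absolute constant.

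Cut each term off in its own momenta between $R_0$ and $R_0+1$. Fix $\Omega$ large and then $A_0$ large, both absolute. For $A\ge A_0$ the sum then satisfies (A) with $\delta/2$ in place of $\delta$, and its Hessian in $\eta$ has norm at most $1/4$.

**The remaining terms.** The terms $Z^\pm$ facing the dense arc involve only $y$ and boundedly many triples. Cut them off in the same way, and also in $y$ at unit scale. Their $C^2$ norm is $O(1/W)$.

Let $r=N^{-4\kappa}$, after increasing $\kappa$ by an absolute amount to absorb constants. Choose $\ell$ so large that the remainders of Lemma 3 have $C^2$ norm at most $r^3$ in the new coordinates. This is possible because $W\asymp\sqrt N$ and $\kappa$ does not depend on $\ell$. Cut off these remainders in $\eta$ as before. Cut off both them and $R_3$ between $|(Y,Q,P)|=r$ and $2r$.

The resulting function is at most $N^\kappa r^3$, and so are its derivatives in the angles and in $\eta$. Its other first derivatives are at most $N^\kappa r^2$, and its second derivatives are at most $N^\kappa r\ll1/N$. For large $N$, hypotheses (A)–(C) therefore hold with

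$$\Lambda=N^\kappa,\qquad \delta_1=N^\kappa r^3,\qquad \delta_2=N^\kappa r^2 .$$

The orbits of Proposition 5 satisfy $|\eta_k|\le R_0$ and $|(Y,Q,P)|\le CN^{-\kappa}r<r$. All the cutoffs equal one there, so these are orbits of the original lattice. On them $\mathcal H=E_0+A\mathcal E$, where

$$E_0=\tfrac32\sum_kA_k^2+2mA+|\omega|^2W^2+O(1).$$

**The level set.** Put $C_0=\frac12(A_0+\Omega^2)+3$, and define $W$ by

$$|\omega|^2W^2=N\Big[e-a-\tfrac a2(a+A_0+\Omega^2)-\tfrac23a-\tfrac56\delta a\Big].$$

The bracket is positive when $e\ge a^2/2+C_0a$, so $W\asymp\sqrt N$. Next define $A$ by

$$3\sum_kA_k+2W\sum_{j=1}^\ell\omega_j+J_0=aN .$$

Then $A\to a+A_0$, so $A\ge A_0$ for large $N$, and $3mA/N\to a$. By property 1, our orbits have $F=aN$ exactly.

Finally take $\mathcal E=((e-a)N-E_0)/A$. These choices give $\mathcal E/(\delta m)\to5/2$, so $\mathcal E$ lies in the allowed range. The orbits then lie on $\Sigma_N(a,e)$.

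**The entropy.** Fix a large $N$. The coordinates are uniformly continuous on the compact region visited, the velocities are bounded, and the loops avoid $\mathcal O$. So there is $\varepsilon>0$, independent of $n$, with the following property: two segments whose durations differ by less than $\varepsilon$, and which stay $\varepsilon$–close, have the same homotopy classes.

Sorting the segments by duration, we find at least $2^{nm/2}/(1+C_1n/\varepsilon)$ orbits that are $\varepsilon$–separated within the original time $C_1n/\sqrt A$. Letting $n\to\infty$ gives

$$h_{\rm top}\ge\frac{\log2}{2C_1}\,m\sqrt A=\Big(\frac{\log2}{6C_1}+o(1)\Big)\frac{aN}{\sqrt{a+A_0}}\qquad(N\to\infty).$$

This is the lower bound in (3), and the Theorem is proved. ∎

### 4.3 Energy surfaces and individual exponents

**Corollary 6.** *There is an absolute $c>0$ such that, for every $e>0$ and all $N\ge N_0(e)$,*

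$$cN\min(e,e^{1/4})\le h_{\rm top}(\{H=eN\})\le9N\min(e^{1/2},e^{1/4}).$$

*The lower bound also holds for the KS entropy of some ergodic measure on this surface.*

*Proof.* For the lower bound, apply (3) with $a$ defined by $a^2/2+C_0a=e$, so that $a\asymp\min(e,\sqrt e)$. For the upper bound, every ergodic measure on the surface has $F=aN$ with $a\le\sqrt{2e}$, and (2) applies. ∎

**Corollary 7.** *There is an absolute $c'>0$ such that, under the hypotheses of (3), some ergodic measure on $\Sigma_N(a,e)$ satisfies*

$$L_k\ge c'\min(a,\sqrt a)\qquad\text{for all }k\le c'\min(1,a^2)N .$$

*If $a\ge1$, then also $L_k\le6\sqrt{aN/k}$ for all $k\le N$.*

*Proof.* Take a measure with KS entropy $h\ge\frac c2N\min(a,\sqrt a)$. Ruelle's inequality and (2) give

$$NL_k\ge h-4\sqrt{kN(1+a)} .$$

The right side is at least $h/2$ in the stated range if $c'$ is small. The upper bound follows from $kL_k\le L_1+\dots+L_k$ and (2). ∎

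For large $e$, take $a\asymp\sqrt e$ as in Corollary 6. Then $L_k\asymp e^{1/4}$ whenever $k/N$ lies in a fixed compact subinterval of $(0,c']$.

## 5. Conclusions

We have shown that the BEC lattice has extensive topological entropy at every norm density and on every energy surface of positive energy density. On the level sets with $e\ge a^2/2+C_0a$, the entropy per site obeys two power laws: it is of order $a$ at low density and of order $\sqrt a$ at high density, with constants independent of $e$. Along the lower edge of this region the two laws read $e$ and $e^{1/4}$. This gives a rigorous counterpart to the extensivity and the crossover observed in [Antonopoulos *et al.*, 2006]. The exponents proved here are asymptotic ones, and need not agree with fits over a finite range of energies.

Several questions remain open. The strip $a^2/2<e<a^2/2+C_0a$ above the ground state is not covered when both integrals are prescribed. For large $a$ it is a fraction $O(1/a)$ of the positive–temperature range $a^2/2<e<a^2+a$ of [Rasmussen *et al.*, 2000], but for small $a$ it contains that range. On full energy surfaces with small $e$, the two bounds of Corollary 6 have different exponents. Our upper bounds apply to the microcanonical measure, but a lower bound for that measure would require control of a set of orbits of positive volume. Finally, the FPU chain carries sound waves, for which we have found no substitute for the hyperbolic standing wave.
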